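# How to Morph Graphs on Hyperbolic Surfaces in Linearly Many Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two isotopic essentially 3-connected geodesic embeddings of an $n$-vertex graph on a closed orientable hyperbolic surface are joined by a morph with $O(n)$ linear steps. A step interpolates vertex vectors linearly in the hyperboloid model, so every vertex travels along a geodesic. The constant is absolute: it depends neither on the genus, nor on the metric, nor on the drawings. On every such surface, $\Omega(n)$ steps are sometimes necessary. This extends the linear bounds known for the plane and the flat torus to every higher genus. Those bounds rely on moving vertices in parallel, which is impossible on a hyperbolic surface. We instead grow geodesic paths through the drawing, collapse it along a spanning tree, and change that tree one edge at a time.

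## 1 Introduction

A *morph* is a continuous deformation of a graph drawing during which the edges remain geodesic and never cross. Its usual measure of complexity is the number of *linear steps*, since a piecewise-linear morph is described completely by one drawing per step. In the plane, $\Theta(n)$ steps are necessary and sufficient [1]. Chambers, Erickson, Lin, and Parsa [4] proved that $O(n)$ steps suffice on the flat torus, and asked whether their results extend to higher genus.

We show that the linear bound holds on every closed orientable hyperbolic surface, with one constant for all surfaces. Loops and parallel edges are allowed, and edges may be arbitrarily long. The number of edges can be much larger than $n$, but it does not enter the bound.

### 1.1 Prior Results (and Where They Stop)

Cairns [3] proved that planar morphs exist by repeatedly collapsing a vertex of degree at most five. Alamdari et al. [1] refined this method to obtain the optimal number of steps. Chambers et al. [4] found a collapsible edge in every loopless 6-regular toroidal triangulation. Both algorithms need the average degree to be at most six, and both use steps in which all vertices move in parallel. In genus at least two the average degree of a triangulation exceeds six, and there is no parallel direction field.

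A second approach, due to Floater and Gotsman [7], interpolates the weights in Tutte's spring embedding [11]. Colin de Verdière [5] extended Tutte's theorem to nonpositively curved surfaces for symmetric weights. Luo, Wu, and Zhu [9] extended it to asymmetric weights in negative curvature, which proves that hyperbolic morphs exist. Luo and Luo [8] recently treated essentially 3-connected graphs and gave a numerical algorithm. In these morphs the trajectories are defined only implicitly, by nonlinear equations, and Luo and Luo raise the question of morphs of linear complexity. We know of no published bound on the number of steps.

In the plane, changing the weights of one edge is a rank-one update of a linear system, so it takes one linear step. Chambers et al. observed this for symmetric weights, and Erickson and Lin [6] built a planar morphing algorithm on it. On a hyperbolic surface, a moving vertex influences itself along non-contractible cycles, and the influence comes back rotated. This feedback bends the trajectories. A bent trajectory can be approximated by a polygonal one, but the number of pieces then depends on how thin the triangles are.

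### 1.2 Outline of Our Results

Section 2 gives definitions, and Section 3 gives an overview of the proof. Section 4 develops the basic moves. Section 5 studies drawings in which a subtree has almost collapsed to a point. Section 6, the core of the paper, collapses an arbitrary triangulation along some spanning tree. Section 7 changes the tree and proves the theorem for triangulations. Section 8 treats essentially 3-connected graphs and proves the lower bound.

## 2 Background and Definitions

### 2.1 The Hyperboloid Model

Let $\langle x,y\rangle=x_1y_1+x_2y_2-x_3y_3$, and let $K=\{x:\langle x,x\rangle<0,\ x_3>0\}$. The hyperbolic plane $\mathbb H^2$ is the set of rays in $K$, and we name a point by any vector on its ray. Convex hulls consist of nonnegative combinations. We write $x\le y$ if $y-x\in\overline K$. For $x,y\in\overline K$ we have $\langle x,y\rangle\le0$, with equality only if $x$ and $y$ are proportional.

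A set of points **surrounds** $x$ if $x$ is interior to its convex hull. Equivalently, their *tangential components* at $x$, meaning their orthogonal projections to $x^\perp$, positively span $x^\perp$.

Fix a closed orientable surface $S=\mathbb H^2/\Pi$. We use the following standard facts.

- Every $A\in\Pi\setminus\{1\}$ has eigenvectors $e_1,e_2,e_3$ with eigenvalues $\lambda,1,1/\lambda$, where $\lambda>1$. The vectors $e_1,e_3\in\partial K$ are the endpoints of its *axis*. A line is perpendicular to the axis exactly when its plane contains $e_2$.
- Two nontrivial elements commute if they have the same axis. Otherwise they do not commute, and their axes share no endpoint.
- Call $A\ne1$ *simple* if a simple closed curve represents it. The translates of its axis are then disjoint or equal, and the stabilizer of the axis is $\langle A\rangle$.

### 2.2 Embeddings and Linear Steps

Until Section 8, $G$ is an $n$-vertex triangulation of $S$, possibly with loops and parallel edges, that is isotopic to a geodesic triangulation. We work in its universal cover $\widetilde G$, and everything we do is $\Pi$-equivariant. Each edge consists of two opposite *darts*, each with a tail and a head.

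A **placement** assigns a vector $p_v\in K$ to every vertex, with $p_{gv}=gp_v$ for $g\in\Pi$. It determines a geodesic drawing. Isotopic geodesic embeddings of $G$ are represented by placements of the same $\widetilde G$.

A **linear step** is a family $(1-t)p+tq$, $0\le t\le1$, of placements that are all embeddings. Each vertex moves monotonically along a geodesic segment, although its hyperbolic speed need not be constant. Applied to vectors in the plane $x_3=1$, the same formula defines the usual Euclidean linear step.

### 2.3 Weights

Give each dart $d$ a weight $w_d\ge0$, invariantly under $\Pi$. The weights of the darts leaving $v$ form the **row** of $v$. The row **balances** $v$ if
$$p_v=\sum_{\operatorname{tail}(d)=v}w_d\,p_{\operatorname{head}(d)}.$$
A vertex surrounded by its neighbors is balanced by some positive row. This applies to every vertex of a geodesic triangulation. The converse is the following theorem.

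**Theorem 2.1 (Luo, Wu, and Zhu [9]).** *If positive weights balance every vertex of a placement, then the placement is an embedding.*

In [9], the hypothesis is that at each vertex some positive combination of the tangent vectors of the edges vanishes. Taking tangential components gives this form. Loops and parallel edges can be removed by passing to a finite cover; see also [8].

Like Steiner and Fischer [10], we will prescribe a few vertices and solve for the others.

**Lemma 2.2.** *Let nonnegative weights balance a placement $p$ outside an invariant vertex set $J$. Suppose every vertex has a path of positive weight to $J$. Then any equivariant vectors $q_j\in\mathbb R^3$, $j\in J$, extend uniquely to an equivariant $q$ that is balanced outside $J$. Moreover,*
$$q_u=\sum_W w(W)\,q_{\operatorname{end}(W)},\tag{1}$$
*where $W$ ranges over the walks from $u$ stopped on first reaching $J$, and $w(W)$ is the product of the weights on $W$.*

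*Proof.* Substitute the balance equations into themselves $N$ times. This writes $p_u$ as the sum over stopped walks of length at most $N$, plus a remainder $R_N(u)$. We have $p_u-R_n(u)\in K$, so $R_n\le\rho p$ for some $\rho<1$. Hence $R_{kn}\le\rho^kp$. Every equivariant $q$ lies between $-cp$ and $cp$ for some $c$. Convergence and uniqueness follow. ∎

In particular, $q$ depends linearly on its values on $J$. Inequalities $cp\le q\le c'p$ that hold on $J$ hold everywhere.

### 2.4 Infinitesimals

Our drawings are nearly degenerate, so we use symbolic perturbation. We compute in the real closed field $F$ of real Puiseux series [2]. An element is *finite* if a real number bounds its absolute value. Its **shadow** is then the real number from which it differs infinitesimally. A positive finite element is *appreciable* if its shadow is nonzero. We write $a\ll b$ if $a/b$ is infinitesimal. Given finitely many positive infinitesimals, there is one much larger and one much smaller than all of them.

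A **state** is a placement over $F$ whose shadow lies in $K$, together with positive weights that balance every vertex. These weights are automatically finite. A **step** is a linear interpolation between states along which positive balancing weights exist at every time.

For fixed $N$, the existence of $N$ consecutive interpolations of this kind between two given real placements is a first-order statement. By the Tarski–Seidenberg principle [2], it holds over $\mathbb R$ if it holds over $F$. Theorem 2.1 then gives a morph with $N$ linear steps. So it suffices to work with states.

> **Convention.** Geometric words such as *distinct*, *collinear*, and *surrounded* refer to shadows, unless we say *exactly*.

A dart is **heavy** if its weight is appreciable. A vertex is **fresh** if all its darts are heavy. A real embedding gives a state in which every vertex is fresh.

A path is **straight** if the heavy darts of each interior vertex are precisely its two darts along the path. As in Lemma 2.2, each interior vertex is then a fixed positive combination of the two ends. If the ends are distinct, the vertices are distinct and appear in order on a segment.

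## 3 Technical Overview

In every step, one or two vertices called **handles** move linearly. All other vertices keep their rows and follow by Lemma 2.2. We only need to check that the handles can be balanced throughout. There are four ingredients.

**Pivots.** No vertex moves faster than the handle. Using this, we can put a vertex on a segment between a neighbor of our choice and some other neighbor, which we cannot choose.

**Compensation.** If the feedback to a vertex along non-contractible cycles is infinitesimal, we can cancel it exactly by moving a second handle, the *root*, infinitesimally. The row of the vertex can then be changed in two steps, however thin its triangles are.

**Tripods.** When a tree collapses onto the root, three darts with dominant infinitesimal weights keep the root exactly surrounded. We can change these darts and move the collapsed tree in $O(1)$ steps.

**Snakes.** Repeated pivots grow a straight path. We cannot steer it, but each pivot uses a fresh vertex. The first path produces a tripod, and later paths are absorbed into its tree.

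After $O(n)$ steps each input drawing has collapsed along a spanning tree. Fewer than $n$ edge exchanges, each costing $O(1)$ steps, turn one tree into the other.

## 4 Handles

We use two routine facts.

First, suppose a handle is surrounded by its neighbors. Then any nonnegative real row that balances its shadow is the shadow of a positive balancing row. To see this, mix in a large infinitesimal multiple of a fresh balancing row, and correct the remaining error using three independent neighbors.

Second, suppose three neighbors surround a moving handle at all real times $0\le t<t^*$. Exact positions differ from shadows by at most some infinitesimal $\eta$, and the relevant determinants are cubic in $t$. So the handle is exactly surrounded until time $t^*-\varepsilon$, for any infinitesimal $\varepsilon$ with $\varepsilon^3\gg\eta$. We call this **stopping short**. We then give the handle a row whose weights on all other darts are as small as we like.

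### 4.1 Pivots

In this subsection a handle $v$ moves from $x$ along the ray $x_t=x+t\nu$, $0\le t<1$, where $\langle\nu,x\rangle=0$ and $\langle\nu,\nu\rangle=-\langle x,x\rangle$. Any other handle stays fixed, and is assumed to remain exactly surrounded. The forward direction at $x_t$ is $\nu+tx$. A point $a$ is *behind* the handle if $\langle a,\nu+tx\rangle<0$.

**Lemma 4.1 (No overtaking).** *Let $a_t=a+ta'$ be a fixed nonnegative combination of vertices. Then, both exactly and for shadows,*
$$\langle a_t,\nu+tx\rangle=(1-t^2)\langle a,\nu\rangle-t\,\kappa_a(t).$$
*Here $\kappa_a(t)$ is nonnegative and additive in $a$, and it is positive unless $a$ lies on the line of motion. In particular, a vertex that starts behind the handle stays behind.*

*Proof.* Expanding both sides verifies the identity with
$$-2\kappa_a(t)=(1-t)\langle a-a',x-\nu\rangle+(1+t)\langle a+a',x+\nu\rangle .$$
Since $x\pm\nu\in\overline K$, Lemma 2.2 gives $a\pm a'\in\overline K$. Thus both terms are nonpositive. They both vanish only if $a\pm a'$ is proportional to $x\pm\nu$, which puts $a$ in the span of $x$ and $\nu$. ∎

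**Lemma 4.2 (Sidestep).** *Suppose the heavy darts of $v$ have their heads on a line $\ell$ through $v$, not all at $v$. Let $a$ and $c$ be combinations of all neighbors of $v$, with positive finite coefficients, that lie on $\ell$ on opposite sides of $v$.*

1. *One infinitesimal step makes $v$ exactly a positive combination of $a$ and $c$.*
2. *If a neighbor $z$ is off $\ell$, one more step, of arbitrarily small real length, makes $a,c,z$ surround $v$.*

*Proof.* Take $\nu$ perpendicular to $\ell$. Choose its sign so that the exact angle from $a$ to $c$, measured through $\nu$, is at most $\pi$. For small real $t>0$, Lemma 4.1 puts both $a_t$ and $c_t$ behind the handle. So this angle first reaches $\pi$ at an infinitesimal time, and we stop there.

Let $b$ be the combination given by the old row of $v$, so that $b=x$ exactly. Some heavy neighbor is off the line of motion, so $\kappa_b$ is appreciable. Also $b_t-x_t=O(t)$. Hence for infinitesimal $t>0$, the exact direction from $x_t$ to $b_t$ points backward, at an appreciable angle to $\ell$. Thus $a_t,b_t,c_t$ exactly surround the handle until we stop.

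For the second part, move toward the side containing $z$, exactly perpendicular to the segment $ac$. For all $t>0$, both $a_t$ and $c_t$ are exactly behind the handle. For small $t$, the point $z_t$ remains ahead. ∎

We usually take $a$ and $c$ to be single neighbors, with infinitesimal coefficients on the others.

**Lemma 4.3 (Pivot).** *Let $v$ be fresh, and let $c$ be a neighbor distinct from $v$. If $v$ is surrounded by its neighbors, assume also that only finitely many real positions $x+t\nu$, $0\le t\le1$, make $c$ proportional to $v$. Then $O(1)$ steps leave $v$ with exactly two heavy darts, one of them to $c$, and with $c$ still distinct from $v$.*

*Proof.* Suppose $v$ is not surrounded. Then its neighbors lie in a closed half-plane bounded by a line through $v$. Since $v$ is fresh, they all lie on that line, and one is opposite to $c$. Apply Lemma 4.2(1).

Suppose $v$ is surrounded. If some neighbor is opposite to $c$, we simply choose a new row. Otherwise there are neighbors $a,b$ such that $a,b,c$ surround $v$. An open arc of directions $\nu$ has both $a$ and $b$ behind. Choose one whose closed ray misses the exceptional positions.

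The handle leaves the open triangle $a_tb_tc_t$ at some first time $t^*<1$. Otherwise $c_t$ would always be ahead, giving $\langle c_1,x+\nu\rangle\ge0$, and $c_1$ would be proportional to $x+\nu$.

At time $t^*$ the handle lies on a side of this possibly degenerate triangle. It is not on $ab$, because $a$ and $b$ are behind it, and it is not at $c$. So it lies strictly between $c$ and one of $a,b$. Stop short and apply Lemma 4.2(1). ∎

### 4.2 Compensation

The next lemma replaces the rank-one update of [4, 6].

**Lemma 4.4 (Compensation).** *Let $r$ and $v$ be different vertices of $G$. Let $w^0$ be the row of $v$, and let $w^1$ be another positive finite row. With $r,v$ as handles, suppose the combination of neighbors given by $w^i$ is a linear function with shadow*
$$M_i\,p_r+\beta_i\,p_v ,$$
*where $\beta_0,\beta_1\in[0,1)$ are scalars and $M_1$ is invertible. Then two steps change the row of $v$ to $w^1$, provided that $r$ stays exactly surrounded. No other row changes, except that of $r$.*

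*The root $r$ moves by an infinitesimal whose order is bounded in terms of the rows. The shadow of $v$ moves along a segment. The row of $v$ is always a convex combination of $w^0$, $w^1$, and $\mu w^1$, where the real number $\mu<1$ is as close to $1$ as we like.*

*Proof.* Let $a_i$ be the exact combination given by $w^i$. Set
$$E_i=\frac{p_v-a_i}{1-\beta_i},\qquad N_i=\frac{M_i}{1-\beta_i}.$$
First suppose that $N_0-N_1$ is invertible. The linear map $(p_r,p_v)\mapsto(E_0,E_1)$ has shadow $(p_v-N_0p_r,\ p_v-N_1p_r)$, so it has a finite inverse. Initially $(E_0,E_1)=(0,\Delta)$ for some vector $\Delta$. Move the two handles linearly so that
$$(E_0,E_1)=(-t\Delta,\ (1-t)\Delta).$$
Then $(1-t)E_0+tE_1=0$. Hence a convex combination of the two rows balances $v$ exactly, and at $t=1$ this row is $w^1$. The difference $E_1-E_0$ is constant and has shadow $(N_0-N_1)p_r$. So the shadow of $r$ stays fixed, and the shadow of $v$ moves from $N_0p_r$ to $N_1p_r$.

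In general, pass through the row $\mu w^1$. Its matrix is $\mu'N_1$, where $\mu'=\mu(1-\beta_1)/(1-\mu\beta_1)<1$. Both $N_0-\mu'N_1$ and $\mu'N_1-N_1$ are invertible for all but at most three values of $\mu$. ∎

## 5 Tripods

### 5.1 Collapsed Trees

Let $T$ be a subtree of $G$, identified with one of its lifts, and let $r\in T$ be the root. A dart with tail in $T$ is *outer* if it does not belong to an edge of $T$. Let $D$ be a set of outer darts, and let $\varepsilon>0$ be infinitesimal. Consider two conditions.

- **(R1)** The heavy darts of each vertex of $T-r$ are precisely its darts in $T$. Every vertex has a heavy path to a translate of $r$.
- **(R2)** An outer dart with tail in $T-r$ has weight $O(\varepsilon)$ if it belongs to $D$, and weight $\ll\varepsilon$ otherwise.

By (R1), all vertices of $T$ lie at one point $x$. Let $\theta_d$ be the tangential component at $x$ of the head of $d$.

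A **leg** is either a dart of $D$ with tail $r$, or a component of $T-r$. The **pull** of a dart leg $d$ is $\theta_d$. For a component $L$, let $u\in L$ be the neighbor of $r$ in $T$. Solving the balance equations on $L$ gives, exactly,
$$p_u=s\,p_r+\sum_d c_d\,w_d\,p_{\operatorname{head}(d)},\tag{2}$$
where $d$ ranges over the outer darts leaving $L$. The scalars $s$ and $c_d$ are sums over walks in $L$. They are appreciable, because the shadow sums converge as in Lemma 2.2 and all tree darts are heavy. The pull of $L$ is the shadow of $\sum_d c_d(w_d/\varepsilon)\theta_d$. If it is nonzero, it gives the exact direction of the edge $ru$ up to an infinitesimal angle.

The state is a **rig** if, in addition, the following holds.

- **(R3)** The pulls of the legs positively span $x^\perp$.

The root of a rig is exactly surrounded. By Lemma 4.4, we can change infinitesimal weights in $T-r$ as long as (R3) persists. Such a change perturbs shadows and the coefficients $c_d$ as little as we like, and restores them at the end.

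A **tripod** is a rig with $|D|=3$. Its darts lie in three different legs, whose pulls are positive multiples of the vectors $\theta_d$. So in a tripod, the root stays exactly surrounded as long as the three heads surround $x$. This remains true when the coefficients in (2) change, provided they stay finite and those of $D$ stay appreciable.

**Lemma 5.1.** *Suppose we have a rig with $D\subseteq\{d_1,d_2,d_3,d_4\}$, a set of outer darts, and the heads of $d_1,d_2,d_3$ surround $x$. Then $O(1)$ steps produce a tripod on $d_1,d_2,d_3$ at the same point.*

*Proof.* Assume $T\ne\{r\}$, since otherwise there is nothing to do. Add a small real multiple of $\varepsilon$ to the weight of each $d_i$ whose tail is not $r$. These weights now have order $\varepsilon$, and (R3) survives.

The nonzero pulls have a linear dependence with positive coefficients, and this is stable under perturbation. So we can choose the row of $r$ to be heavy on its tree darts, of order $\varepsilon$ on its darts $d_i$, and $\ll\varepsilon$ elsewhere. Now (R1) and (R2) hold for every choice of root.

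Take as the new root the median in $T$ of the tails of $d_1,d_2,d_3$. These darts lie in three different legs. If $d_4$ lies in a fourth leg, then (R3) holds whatever its weight. Otherwise $d_4$ shares a leg with $d_3$, say. Balance at the new root puts the pull of this leg in the open cone spanned by $-\theta_{d_1}$ and $-\theta_{d_2}$. That convex cone also contains $\theta_{d_3}$. In either case, (R3) persists while we make $d_4$ negligible. ∎

**Lemma 5.2 (Absorption).** *In a tripod, let an edge $e$ carrying no dart of $D$ join $T$ to a vertex $v$ outside all translates of $T$. Consider the heavy walks from $v$, stopped at translates of $T$. Suppose they visit finitely many vertices, and no other translate of $v$. Then $O(1)$ steps add $e$ to $T$, provided that the heads of $D$ continue to surround $x$.*

*Proof.* By hypothesis, the feedback to $v$ in Lemma 4.4 is a scalar less than $1$. Give $v$ a row that is heavy along $e$ and $\ll\varepsilon$ elsewhere.

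Next make the other dart of $e$ heavy, unless its tail is $r$. Scale the new row by a small real constant to ensure $\beta_1<1$. In both changes $M_1$ is a positive scalar. During the second change, (2) holds for $T+e$ with finite coefficients, which are appreciable on $D$. ∎

### 5.2 Walking a Tripod

An **ear** is a straight path, possibly a single edge, from $T$ to a translate $AT$ with $A\ne1$. Its interior vertices must project to different vertices of $G-T$. We call $A$ its **label**. Labels are simple, since the ear and a path in $T$ form a cycle in $G$.

An ear has two *end darts* leaving $T$, which point from $x$ toward $Ax$ and $A^{-1}x$. A tripod **stands on** two ears if their labels do not commute and its darts are among their four end darts.

**Lemma 5.3.** *Let $A$ and $B$ be simple and noncommuting. Let $X$ be the open set of points $x$ surrounded by $A^{\pm1}x$ and $B^{\pm1}x$.*

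1. *Any two points of $X$ are joined by a path in $X$ with $O(1)$ segments.*
2. *Every point of $X$, with at most one exception, is surrounded by three of the four points.*

*Proof.* Let $\alpha$ be the axis of $A$. For $x\notin\alpha$, the directions to $Ax$ and $A^{-1}x$ bound a wedge whose bisector points to the nearest point of $\alpha$. Its half-angle $\omega_A<\pi/2$ decreases strictly with the distance to $\alpha$, and tends to $\pi/2$ at $\alpha$. Define $\omega_B$ in the same way.

Consider points near a compact arc of $\alpha$, on the side containing $B\alpha$. They are surrounded by $A^{\pm1}x$ and $Bx$. The same holds with $B^{-1}$ in place of $B$, and with $A,B$ exchanged.

If the axes cross, then $B\alpha$ and $B^{-1}\alpha$ are on opposite sides of $\alpha$, and $X$ contains both axes. If the axes are disjoint, both translates are on the side facing the axis of $B$. Then $X$ lies between the axes, because an equidistant curve is convex toward its axis. In this case $X$ contains the interior of the common perpendicular segment, where the two wedges have opposite bisectors.

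Let $\Sigma$ be the union of the axes and this segment, if it exists. By following $\Sigma$ closely, we see that part 1 reduces to reaching $\Sigma$ from any $x\in X\setminus\Sigma$ along a segment whose interior lies in $X$.

Off $\Sigma$, the angle $\varphi$ between the two bisectors is less than $\pi$, and
$$x\in X\iff\varphi+\omega_A+\omega_B>\pi.$$
Let $a$ and $b$ be the two of our four points that lie in the reflex angle between the bisectors. Move $x$ along a ray that has $a,b$ behind it and does not end at an endpoint of either axis. Eventually all four points are behind, so the ray leaves $X$.

Suppose it leaves $X$ before meeting $\Sigma$. Up to that moment $0<\varphi<\pi$, so $a$ and $b$ keep their roles. At that moment $\varphi+\omega_A+\omega_B=\pi$, so $a$ and $b$ are opposite. This contradicts Lemma 4.1.

For part 2, four vectors that positively span the plane contain a positively spanning triple, unless they form two opposite pairs. If $Ax$ is paired with $A^{-1}x$, then $x$ is the crossing point of the axes. Otherwise the bisectors are opposite and $\omega_A=\omega_B$. This happens at no more than one point of the common perpendicular. ∎

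**Lemma 5.4.** *Let an ear have label $A$ with axis $\alpha$. Let $h,h'$ be outer darts with heads $Mx,M'x$, where $M,M'$ are nonnegative combinations of elements of $\Pi$ that send no point of $\alpha$ to $\alpha$. Then there is $x_0\in\alpha$ with the following property. In a tripod near $x_0$ consisting of $h$ and the end darts of the ear, we can replace $h$ by $h'$ in $O(1)$ steps.*

*Proof.* Let $\xi$ be an endpoint of $\alpha$. It spans an extreme ray of $\overline K$. If $M\xi$ were proportional to $\xi$, every term of $M$ would fix that ray and preserve $\alpha$. Hence $\langle M\xi,\xi\rangle<0$, and likewise for $M'$. So for $x_0$ near $\xi$, both heads are behind $x_0$ as it faces $\xi$.

If the heads are on the same side of $\alpha$, both triples surround $x$, and Lemma 5.1 applies. Otherwise, the heads of $h$, $h'$, and the end dart pointing toward $\xi$ surround all points near $x_0$. Switch to this triple, move $x$ across $\alpha$, and switch again. ∎

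**Lemma 5.5.** *Suppose a tripod stands on two ears. Choose any two ears with noncommuting labels, any three of their end darts, and any position $x$ surrounded by the three heads. Then $O(1)$ steps produce this tripod, with the same tree $T$.*

*Proof.* First keep the same two ears. Take the path from Lemma 5.3 and perturb it to miss the exceptional point. Each triple surrounds $x$ on an open set described by the signs of $O(1)$ cubic polynomials. So the path is covered by $O(1)$ overlapping intervals, each served by one triple. Move the root along the path, applying Lemma 5.1 in the overlaps.

Lemma 5.4 now lets us keep one ear, with label $A$, and replace the other by any ear whose label $B$ does not commute with $A$. Its hypothesis holds because $M'=sI+s'B$ with $s\ge0$ and $s'>0$, and $B\alpha$ is disjoint from $\alpha$; the same applies to $M$. Commuting is an equivalence relation on $\Pi\setminus\{1\}$, so two such replacements reach any desired pair. ∎

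## 6 Snakes and Lassos

A **snake** is a straight path with distinct ends whose interior vertices project to different vertices of $G$. If an end $v$ is fresh, we *extend* the snake by pivoting at $v$, taking $c$ to be its neighbor on the snake. The other heavy dart of $v$ becomes the new last edge.

### 6.1 Two Collapses

A snake eventually runs into a translate of itself or of $T$. Two geometric lemmas describe what we can do when it meets itself.

**Lemma 6.1 (Lasso).** *If $y,Az,A^{-1}z$ surround $z$, then the same holds with $z$ replaced by $(1-t)z+ty$, for $0\le t<1$.*

*Proof.* Use coordinates in the eigenbasis of $A$, with eigenvalues $(\lambda_i)=(\lambda,1,1/\lambda)$. The point $z$ is off the axis, so $z,Az,A^{-1}z$ form a basis. Write $y=\gamma z-\beta Az-\beta'A^{-1}z$. The hypothesis says precisely that $\beta,\beta'>0$.

Put $u_i=y_i/z_i=\gamma-\beta\lambda_i-\beta'/\lambda_i$, and put $f=\lambda/(1+\lambda)$. Then
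$$u_2-fu_1-(1-f)u_3=\beta(\lambda+\lambda^{-1}-2).$$
The same identity holds for $\beta'$ with $f$ and $1-f$ exchanged. So the hypothesis says that $u_2$ exceeds two fixed weighted averages of the positive numbers $u_1,u_3$.

Moving $z$ replaces each $u_i$ by $u_i/(1-t+tu_i)$. This function is increasing and concave, so Jensen's inequality preserves both conditions. ∎

**Lemma 6.2 (Theta).** *Let two points $r,y$ of $S$ be joined by three geodesic branches, whose directions positively span at both points. Then one point can slide along one branch all the way to the other, with the branches kept geodesic, so that the directions at the stationary point positively span throughout, including in the limit.*

*Proof.* Let $\chi_k$ and $\psi_k$ be the angles at $r$ and $y$ between the two branches other than $k$. A lift of $y$ lies inside a triangle $r_1r_2r_3$ of lifts of $r$.

Slide $y$ to $r_1$. At $r$, branch 1 keeps its direction. Branches 2 and 3 turn monotonically, in opposite senses, through the angles
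$$\angle yr_2r_1<\pi-\psi_3\qquad\text{and}\qquad\angle yr_3r_1<\pi-\psi_2.$$

Suppose the branches have the same cyclic order at $r$ and $y$. Then these angles are added to $\chi_3$ and $\chi_2$ respectively, and $\chi_1$ decreases. So the slide succeeds if $\chi_2\le\psi_2$ and $\chi_3\le\psi_3$. Two of the three comparisons between $\chi_k$ and $\psi_k$ go the same way. After renumbering, and possibly exchanging $r$ and $y$, this condition holds.

Suppose the cyclic orders are opposite. Then both angles are added to $\chi_1$, and $\chi_2,\chi_3$ decrease. Sum the final value of the increasing angle over the three possible slides of $y$. The result is $2\pi$ plus the angle sum of $r_1r_2r_3$, which is less than $3\pi$. So one of the slides keeps all angles below $\pi$. ∎

### 6.2 The First Snake

Call a state **ready** if it is a tripod standing on two ears that are single edges, and every vertex of $G-T$ is fresh.

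**Lemma 6.3.** *From any real embedding, $O(n)$ steps lead either to a ready state, or to a state in which one cycle $C$ of $G$ is straight at all its vertices, has edges of positive length, and all other vertices are fresh.*

*Proof.* **Growing the snake.** Start with one edge. As long as the snake $u,v_1,\dots,v_k,v$ has a fresh end, extend it. If some fresh end is not surrounded, Lemma 4.3 applies there. Otherwise let $v$ be a fresh end. We must check that only finitely many positions of the handle $v$ make $u$ proportional to $v$.

Suppose $u=gv'$ for some $v'\in\{v_1,\dots,v_k,v\}$. Then $g\ne1$, and every such position is an eigenvector of $g$.

Otherwise both ends are fresh and surrounded, and they are different vertices of $G$. Use them as handles to move the snake slightly, so that it is perpendicular to none of the countably many axes. Keep both ends fresh. With $v$ as the only handle, (1) gives $p_u=Mp_v$ for shadows, where $M=\sum c_gg$ and $c_g\ge0$.

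If $M$ had infinitely many eigenrays in $\overline K$, one eigenspace would contain a geodesic and both its endpoints. Every $g$ with $c_g>0$ would fix these extreme rays. Since $M$ is not scalar, the geodesic would be an axis. Then $M$ would be diagonal in its eigenbasis, with equal first and third entries. This puts $p_u$ in the span of $p_v$ and $e_2$, making the snake perpendicular to the axis, a contradiction.

After at most $n$ pivots, neither end is fresh. Thus $v=Av_i$ and $u=Bv_j$ with $A,B\ne1$. Let $\ell$ be the line of the snake.

**The snake lies on an axis.** Suppose $A\ell=\ell$; the case $B\ell=\ell$ is symmetric. The path from $v_i$ to $Av_i$ projects to a cycle $C$. Lemma 4.2(1) makes $C$ straight at $v_i$.

Make each other snake vertex fresh again, by an arbitrarily short motion. If it has a neighbor off its line, use Lemma 4.2(2) and choose a fresh row. Otherwise use Lemma 4.2(1), with all coefficients of $a$ and $c$ appreciable. This gives the second outcome.

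**The snake meets itself transversally.** Now suppose $A\ell\ne\ell$ and $B\ell\ne\ell$. The neighbors $A^{-1}v_k$ of $v_i$ and $B^{-1}v_1$ of $v_j$ are off $\ell$. By Lemma 4.2(2), we can make $v_i$ surrounded by its neighbors on translates of the snake. If $j\ne i$, do the same for $v_j$ by a much shorter motion.

The snake projects to a figure eight if $i=j$, a dumbbell if $j<i$, and a theta graph if $i<j$. All its branches are straight. A figure eight is already a rig with $T=\{v_i\}$.

In the other cases, use both junctions as handles. Slide one junction $y$ along a branch to the other junction $r$. For a theta graph, choose the slide by Lemma 6.2; the moving junction stays inside its triangle. For a dumbbell, slide along the bridge. The directions at $r$ do not change, and Lemma 6.1 keeps $y$ surrounded.

Stop short by an $\varepsilon$ much larger than all existing infinitesimal weights and errors. Let $T$ be the collapsed branch, and let $D$ consist of the four end darts of the other two branches. The two darts of $D$ at $y$ have independent directions. Indeed, they span a corner of the triangle in the theta case, and $r$ is off the axis of the loop at $y$ in the dumbbell case. Balance at $y$ therefore gives them weights $O(\varepsilon)$. The edge of $T$ at $r$ has length of order $\varepsilon$ and has kept its direction. So we have a rig.

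In all three cases the four heads surround $x$. The two labels do not commute, since otherwise $x$ and its four translates would lie on one geodesic or equidistant curve. Move $x$ slightly to avoid the exception in Lemma 5.3(2). Lemma 5.1 then gives a tripod standing on two ears.

Finally we shorten the ears. By Lemma 5.5, pass to a tripod that uses only one end dart of the first ear. Absorb the interior vertices of that ear, starting from its other end. They slide along the ear, so the three directions do not change. Treat the second ear in the same way. ∎

### 6.3 Later Snakes

**Lemma 6.4.** *From a ready state, $O(n)$ steps lead to a ready state in which $T$ is a spanning tree.*

*Proof.* Move $x$ slightly so that it lies on no axis. The heads of the tripod lie in translates of $T$, so nothing below endangers the root. We enlarge $T$ in rounds, spending $O(1)$ steps per absorbed vertex.

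Let $Y$ be the subgraph of $\widetilde G$ induced by all translates of $T$. Take a face of $Y$ that contains a fresh vertex.

Suppose no boundary edge of this face joins different translates of $T$. Then its boundary walks are finite. All components of $Y$ are infinite, so the face is bounded. It therefore contains no two translates of one vertex, and Lemma 5.2 absorbs one of its vertices.

Otherwise, take a boundary edge joining different translates. Its ends are distinct points. The triangle on this edge inside the face has a fresh third vertex, which is distinct from at least one end $y$. Start a snake at $y$ through that vertex, and extend it as long as its forward end is fresh.

The root remains a fixed second handle, so $y$ does not move. The predecessor of the moving handle is a combination of that handle and $y$, with a positive coefficient on $y$. So Lemma 4.3 has at most one exceptional position. We obtain a snake $y,v_1,\dots,v_k,v_{k+1}$.

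If $v_{k+1}$ lies in a translate of $T$, absorb $v_1,\dots,v_k$ in order.

Otherwise $v_{k+1}=Av_j$ with $A\ne1$, and the snake is a **lasso**. Since $y$ lies on no axis, the neighbor $A^{-1}v_k$ of $v_j$ is off the line of the snake. By Lemma 4.2(2), make $y,Av_j,A^{-1}v_j$ surround $v_j$. Slide $v_j$ to $y$ by Lemma 6.1, and stop short.

The directions from $y$ to $A^{\pm1}y$ are independent. So the only heavy dart of $v_j$ is now the one leading back toward $y$. Lemma 5.2 therefore applies to $v_1,\dots,v_k$ in order. ∎

### 6.4 Leaving a Closed Geodesic

**Lemma 6.5.** *From the second outcome of Lemma 6.3, $O(n)$ steps lead to a ready state.*

*Proof.* Orient $C$. A lift $\widetilde C$ runs along the axis $\alpha$ of a simple element $A$. The lifts of $C$ to the right of $\widetilde C$ in the plane graph $\widetilde G$ lie on geodesics strictly to the right of $\alpha$. Let $P$ be a shortest path from $\widetilde C$ to one of these lifts. Let $r$ be its first vertex and $h$ its first dart. We will work on the left of $C$, while $h$ supports the root from the right.

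*Claim.* Consider a real placement with $\widetilde C$ on $\alpha$, balanced off $C$ by nonnegative weights. Suppose each vertex off $C$ either has a positive row, or has a path of positive weight that first reaches a lift of $C$ from the left. Then the head of $h$ is strictly to the right of $\alpha$.

To prove this, apply (1) with $J$ the set of vertices on lifts of $C$. Every stopped walk from the head of $h$ ends on $\alpha$ or to its right. At least one ends strictly to its right: follow $P$ to its end, or to its first vertex without a positive row, and in the latter case continue along the assumed path. That path cannot end on $\widetilde C$, which it could reach only from the right. This proves the claim.

**A floating tripod.** Use Lemma 4.2 to lift $r$ to an infinitesimal height $\delta$ on the right of $\alpha$. We may take $\delta$ to be as large an infinitesimal as we like. Let $e$ be an edge of $C$ at $r$, and let $T=C-e$.

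Choose $\varepsilon$ much larger than the infinitesimal weights in $T-r$. If $e$ is not a loop, use Lemma 4.4 to lower the weight of its dart toward $r$ to $\varepsilon$. Then (R1) and (R2) hold, with $D$ consisting of $h$ and the two darts of $e$. Condition (R3) fails because two pulls are opposite.

Nevertheless, the root stays exactly surrounded. By (2), its two edges along $C$ point toward $A^{\pm1}p_r$ up to an infinitesimal angle $\eta$, whose order is bounded in terms of the rows. The exact directions to $A^{\pm1}p_r$ make an angle $\pi-\Theta(\delta)$ on the left. So $r$ is exactly surrounded whenever $\delta\gg\eta$ and the head of $h$ is strictly to the right.

Before each use of Lemma 4.4, including the one above, we spend one step raising $\delta$. We make it much larger than both the angular error and the displacement of the root in that use.

**Growing the tree.** Suppose every single-edge ear has its label in $\langle A\rangle$. The subgraph induced by $\langle A\rangle T$ has an unbounded face on the left of $\widetilde C$. The boundary of this face contains an edge joining different translates of $T$. The triangle on this edge inside the face has a fresh third vertex. Start a snake there and absorb it, as in Lemma 6.4.

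Throughout, every vertex of the snake or of $T-C$ has a heavy path that reaches $C$ from the left. All other vertices off $C$ are fresh. So the claim keeps the root exactly surrounded.

One change is needed, because the base $y$ of a lasso may lie on an axis. Before collapsing a lasso, move $x$ a small real distance to the right of $\alpha$, to a point on no axis. Move it back afterward.

To justify this, note that the head of $h$ is a linear function of the root and the lasso junction. For $x\in\alpha$, the claim puts it strictly to the right when the junction is at either end of its slide. Hence it is strictly to the right for the whole slide. By continuity, after a sufficiently small displacement of $x$, the three heads surround $x$ throughout the collapse.

**Finishing.** Each round enlarges $T$, at a cost of $O(1)$ steps per vertex. So after $O(n)$ steps, some single-edge ear has a label outside $\langle A\rangle$. By (1), the head of $h$ is $Mx$ for a nonnegative combination $M$ of elements of $\Pi$. By the claim, it is strictly to the right for every $x\in\alpha$.

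Move $x$ slightly to the right, obtaining a true tripod. Move it alongside $\alpha$ to the point given by Lemma 5.4. That lemma replaces $h$ by an end dart of the new ear. ∎

## 7 Changing the Tree

**Lemma 7.1.** *Let $f$ be an edge of a spanning tree $T$. Then one component of $T-f$ contains all endpoints of two edges with noncommuting labels.*

*Proof.* Color the vertices by their components. In each triangle with both colors, join the midpoints of the two bichromatic sides. This gives disjoint simple closed curves. Their complement has two components, which deformation retract to the subcomplexes induced by the two colors.

Cut $S$ along the non-contractible curves. Some piece has negative Euler characteristic, so its fundamental group is a nonabelian subgroup of $\Pi$. Remove from this piece the maximal disks bounded by the contractible curves. What remains is connected and has the same image in $\Pi$. It is one of the two components above. The labels of the edges of that color generate this image, so two of them do not commute. ∎

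**Lemma 7.2.** *Suppose a ready state has spanning tree $T$, and $T-f+e$ is another spanning tree. Then $O(1)$ steps lead to a ready state with tree $T-f+e$.*

*Proof.* Let $T_1$ be the component of $T-f$ given by Lemma 7.1, and let $T_2$ be the other. By Lemma 5.5, make the tripod stand on two edges with all endpoints in $T_1$. Its root is the median of its tails, so the root also lies in $T_1$.

Apply Lemma 4.4 four times, skipping any change at the root.

1. Make the dart of $f$ leaving $T_1$ have weight $\ll\varepsilon$.
2. Make the dart of $e$ leaving $T_2$ heavy.
3. Make the dart of $f$ leaving $T_2$ have weight $\ll\varepsilon$.
4. Make the dart of $e$ leaving $T_1$ heavy, scaling the row as in Lemma 5.2.

In each change, a heavy walk that avoids the root can return to the changing vertex only within a tree. So the feedback is scalar. The first three changes do not increase it, and the fourth is scaled to keep it below $1$.

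Each matrix $M_1$ has the form $sI+s'g$, with $s,s'\ge0$ not both zero. It is invertible because $g$ has positive eigenvalues. The subtree $T_1$ stays at $x$, so the tripod persists. ∎

**Theorem 7.3.** *There is an absolute constant $c$ such that any two isotopic geodesic triangulations with $n$ vertices, on any closed orientable hyperbolic surface, are joined by a morph with at most $cn$ linear steps.*

*Proof.* Apply Lemmas 6.3–6.5 to both triangulations. We obtain two ready states with spanning trees. Fewer than $n$ applications of Lemma 7.2 make the trees equal. Lemma 5.5 then makes the tripod darts and the point $x$ equal. The roots agree, since each is the median of the three tails.

It remains to make the rows equal. Choose an infinitesimal $\varepsilon$ much larger than the scales of both tripods. In each state, raise to $\varepsilon$ the weights of the tripod darts whose tails are not the root. This does not change the directions of the three legs.

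Choose a real $\tau>0$ smaller than all weights of tree darts leaving $T-r$ in either state. One vertex of $T-r$ at a time, set the weights to $\tau$ on tree darts, $\varepsilon$ on tripod darts, and $\varepsilon^2$ on all other darts. Heavy weights only decrease, so Lemma 4.4 applies.

Finally, the exact positions of the two roots both have shadow at the point $x$. Move one to the other in a single step. By the uniqueness in Lemma 2.2, the two placements now agree.

Reversing the second sequence gives $O(n)$ steps between the two inputs. Every constant in the construction is absolute. Section 2.4 turns these steps into a real morph. ∎

## 8 Other Graphs, and a Lower Bound

A cellular embedding is *essentially 3-connected* if its universal cover is 3-connected. Luo and Luo [8, Section 2.2] prove that every such embedding on a closed orientable hyperbolic surface is isotopic to a geodesic embedding with strictly convex faces. We combine this with the reduction of Chambers et al. [4, Section 8].

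**Theorem 8.1.** *Any two isotopic essentially 3-connected geodesic embeddings with $n$ vertices, on any closed orientable hyperbolic surface, are joined by a morph with at most $2cn$ linear steps.*

*Proof.* Let $\Gamma_*$ be an isotopic embedding with strictly convex faces. In the Klein model, the lifted faces of either input are simple Euclidean polygons. Triangulate them equivariantly by diagonals. The same diagonals triangulate $\Gamma_*$. Theorem 7.3 therefore morphs each input to $\Gamma_*$ in at most $cn$ steps. ∎

The lower bound adapts the planar winding argument of [1].

**Theorem 8.2.** *On every closed orientable hyperbolic surface, and for every $n=3k+1$, there are two isotopic $n$-vertex geodesic triangulations such that every morph between them needs at least $(n-1)/18$ linear steps.*

*Proof.* Take a one-vertex Delaunay triangulation. Choose affine coordinates in the Klein model in which a lifted face $t_0$ is equilateral. Inside it draw concentric triangles $t_1,\dots,t_k$. Each is obtained from its predecessor by scaling by $1/4$ and rotating by $\pi/3+\beta$.

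Join consecutive triangles by six edges, as in the symmetric drawing of an octahedron at $\beta=0$. All faces stay positively oriented for $|\beta|\le\pi/3$. Our two drawings have $\beta=\pm\pi/3$.

Fix an edge of $t_0$, an edge of $t_k$, and a chain of faces connecting them. The signed sum $\Theta$ of the corner angles along this chain is a continuous function of the embedded placement. Along any morph, its change is the difference between the total rotations of the two edges. Since $\Pi$ has trivial center, a drawing determines its placement up to scaling the vectors. So along every morph between our drawings, $\Theta$ changes by $2\pi k/3$.

During a linear step, the direction of an edge is that of a nonvanishing vector quadratic in $t$. Unless this direction is constant, it is parallel to any given line at most twice. So the edge rotates by at most $2\pi$, and $\Theta$ changes by at most $4\pi$. At least $k/6$ steps are needed. ∎

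## 9 Conclusions and Open Questions

The worst-case number of linear steps on every closed orientable hyperbolic surface is $\Theta(n)$, with constants independent of the surface. Several questions remain.

Our theorem bounds the number of steps, but not the running time or the numerical precision. Like other morphs based on collapses, ours pass through nearly degenerate drawings. Can a morph with $O(n)$ steps be computed in polynomial time, or with controlled resolution?

Our steps are linear in the hyperboloid model. We do not know whether $O(n)$ steps suffice when every vertex must also move at constant hyperbolic speed.

Finally, we assumed that the surface is orientable and that the graph is essentially 3-connected. We expect that both assumptions can be removed.

## References

[1] S. Alamdari, P. Angelini, F. Barrera-Cruz, T. M. Chan, G. Da Lozzo, G. Di Battista, F. Frati, P. Haxell, A. Lubiw, M. Patrignani, V. Roselli, S. Singla, and B. T. Wilkinson. How to morph planar graph drawings. *SIAM J. Comput.* 46(2):824–852, 2017.

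[2] S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd edition, Chapter 2. Springer, 2006.

[3] S. S. Cairns. Deformations of plane rectilinear complexes. *Amer. Math. Monthly* 51(5):247–252, 1944.

[4] E. W. Chambers, J. Erickson, P. Lin, and S. Parsa. How to morph graphs on the torus. *Proc. 32nd ACM-SIAM Symp. Discrete Algorithms*, 2759–2778, 2021. arXiv:2007.07927.

[5] Y. Colin de Verdière. Comment rendre géodésique une triangulation d'une surface? *Enseign. Math.* 37:201–212, 1991.

[6] J. Erickson and P. Lin. Planar and toroidal morphs made easier. *J. Graph Algorithms Appl.* 27(2):95–118, 2023.

[7] M. S. Floater and C. Gotsman. How to morph tilings injectively. *J. Comput. Appl. Math.* 101:117–129, 1999.

[8] Yanwen Luo and Yuan Luo. Morphing graphs on hyperbolic surfaces. arXiv:2607.21469, 2026.

[9] Y. Luo, T. Wu, and X. Zhu. The deformation space of geodesic triangulations and generalized Tutte's embedding theorem. *Geom. Topol.* 27, 2023.

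[10] D. Steiner and A. Fischer. Planar parameterization for closed 2-manifold genus-1 meshes. *Proc. 9th ACM Symp. Solid Modeling and Applications*, 2004.

[11] W. T. Tutte. How to draw a graph. *Proc. London Math. Soc.* 13:743–767, 1963.
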